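# Continuous invariants of $F$-zips of higher level

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $F$-zip over an algebraically closed field is an $F$-crystal known modulo $p$. By a theorem of Moonen and Wedhorn there are finitely many of each type. We extend their classification, up to a finite ambiguity, to $F$-crystals of arbitrary type known modulo $p^n$. The lifts from one level to the next have a normal form whose parameters are indexed by the edges of a triangle-free graph. In height $h$, each level therefore adds at most $\lfloor h^2/4\rfloor$ parameters, and this is optimal at every level. For a reductive group, under a mild condition on $p$, the optimal constant is the number of positive roots of odd height.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\mathcal O=W(k)$, with Frobenius $\sigma$. An $F$-crystal of height $h$ is a free $\mathcal O$-module $M$ of rank $h$ with a $\sigma$-linear bijection $F$ of $M[1/p]$. Let $p^{\mu_1},\dots,p^{\mu_h}$, with $\mu_1\ge\dots\ge\mu_h$, be the elementary divisors of $F$. We call $\mu$ the *type*. An *$F$-zip of level $n$* is an $F$-crystal in which $F$ is given only up to composition with automorphisms of $M$ that are trivial modulo $p^n$.

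Level one gives the $F$-zips of Moonen and Wedhorn [9], who proved that the isomorphism classes of a given type correspond to a finite set ${}^JW$ of Weyl group cosets. Pink, Wedhorn and Ziegler [11], [12] and Viehmann [15] treated arbitrary reductive groups, and Yaylali [18] introduced a derived version. All of this concerns level one.

At higher levels finiteness fails. The objects still form quotient stacks (Vasiu [14], Lau [7], Viehmann–Wedhorn [16]). There are bounds for the level that determines an $F$-crystal [8], [16], and results on the dimensions of automorphism groups (Gabber–Vasiu [5], Xiao [17], Ding–Xiao [4]). Our subject is the set of isomorphism classes itself. The first result describes it one level at a time (cf. (4.6) and (6.1)).

**Theorem 1.** *Let $\underline M$ be an $F$-zip of level $n\ge1$ and height $h$, of any type. There are finitely many triangle-free graphs $\Gamma_i$ on $h$ vertices, constructible sets $V_i\subset k^{\mathrm{edges}(\Gamma_i)}$, and a surjection with finite fibres*
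$$\coprod_i V_i\longrightarrow\{\text{isomorphism classes of lifts of }\underline M\text{ to level }n+1\}.$$
*In a suitable basis, the class attached to $v\in V_i$ is that of a "standard lift" $(1+p^n\xi)F$. The coordinates of $v$ are entries of the matrix $\xi$, and they determine its other entries.*

To count parameters we use the modality of a group action; see (1.5). Let $m_n(\mu)$ be the number of parameters of all $F$-zips of level $n$ and type $\mu$. The finiteness theorem of [9] says that $m_1(\mu)=0$. Our second result is the following (cf. (6.1)).

**Theorem 2.** *Let $n,r\ge1$. The lifts to level $n+r$ of an $F$-zip of level $n$ and height $h\ge 2$ depend on at most $r\lfloor h^2/4\rfloor$ parameters. This bound is attained by some $F$-zip of type $\mu$ whenever $r\le n$ and*
$$\mu_a-\mu_{a+1}\ge n+r\qquad\text{for }a=\lfloor h/2\rfloor,\ \lceil h/2\rceil .$$
*In particular $m_n(\mu)\le(n-1)\lfloor h^2/4\rfloor$ for all $n$ and $\mu$, and $m_2(\mu)=\lfloor h^2/4\rfloor$ as soon as these middle gaps are at least $2$.*

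For comparison, the inequalities of [5] and [17] bound the number of new parameters at each level by the dimension of the flag variety of type $\mu$, which can be as large as $h(h-1)/2$. The dimension formula for affine Deligne–Lusztig varieties [19] bounds $m_n(\mu)$ by a quantity that grows with $\mu$.

Both theorems are cases of a result on $G$-zips, for a reductive group $G$ over $\mathbb Z_p$ satisfying condition (T) of (1.2). This condition holds for $\mathrm{GL}_h$ at all primes, for symplectic and special orthogonal groups at odd primes, and for adjoint exceptional groups at good primes. Let $q(G)$ be the number of positive roots of odd height.

**Theorem 3** (cf. (4.7) and (5.2))**.** *The lifts to level $n+r$ of a $G$-zip of level $n\ge1$ depend on at most $r\,q(G)$ parameters. If $r\le n$ and $\langle\alpha,\mu\rangle\ge n+r$ for all simple roots $\alpha$, the bound is attained by a $G$-zip of type $\mu$.*

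The constant comes from a version of Mantel's theorem for root systems.

**Theorem 4** (cf. (2.2))**.** *A set of positive roots, none of which is the sum of two others, has at most $q(G)$ elements.*

The proof of the upper bound runs as follows. The infinitesimal automorphisms of a lift, reduced modulo $p$, have a set $S$ of leading roots, and the orbit of the lift has codimension $|S|$. Given two lifts with the same $S$, we pair an automorphism of the first with an automorphism of the second by the trace form. The resulting Artin–Schreier equation shows that the two lifts cannot first differ at a sum of two elements of $S$. Only the indecomposable elements of $S$ remain as parameters.

The successive elimination of coordinates is the classical method for unipotent orbits [13]. For coadjoint orbits in characteristic zero, the infinitesimal counterpart of our pairing is the familiar fact that the locus of fixed orbit dimension is orthogonal to the derived algebra of the stabilizer. The number $\lfloor h^2/4\rfloor$ also occurs in Patterson's bound [10] for the number of generators of a $p$-subgroup of $\mathrm{GL}_h(\mathbb F_p)$.

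The classification at level one is an input to our proofs. We do not determine the optimal bound for $r>n$. For the maximum of $m_n(\mu)$ over all types, our results give the interval from $\lfloor n/2\rfloor q(G)$ to $(n-1)q(G)$, which is a single value only for $n\le2$ (or $q(G)=0$).

Section 1 contains the definitions, and Section 2 proves Theorem 4. In Section 3 we linearize the automorphism groups. Section 4 establishes the normal form and the upper bound, and Section 5 shows that the bound is optimal. In Section 6 we return to $F$-zips and compute $m_n(\mu)$ for symmetric Hodge types of even weight at most $n$.

## 1. Zips of higher level

**(1.1)** Put $\mathcal O_n=\mathcal O/p^n$. Varieties and algebraic groups over $k$ are taken up to perfection and are identified with their $k$-points. If $X$ is smooth over $\mathcal O$ of relative dimension $d$, then $X(\mathcal O_n)$ is a variety of dimension $nd$, and étale morphisms induce étale morphisms; see [19, §1.1]. A bar denotes reduction modulo $p$, and $H^\circ$ is the identity component of a group $H$.

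**(1.2)** Let $G$ be a reductive group over $\mathbb Z_p$ with connected fibres, and fix a Borel pair $T\subset B$. Over $\mathcal O$ we have roots $\Phi\supset\Phi^+\supset\Delta$, the Weyl group $W$, and the Lie algebra $\mathfrak g$ with Chevalley root vectors $X_\alpha$. The $X_\alpha$-coordinate of $x$ is written $x_\alpha$. We assume throughout:

> **(T)** The prime $p$ is good for $G$, and there is a closed embedding $G\subset\mathrm{GL}_h$ for which the form $\operatorname{tr}(xy)$ is perfect on $\mathfrak g$.

Then $\operatorname{tr}(X_\alpha X_{-\alpha})$ is a unit. If $\alpha+\beta$ is a root, then $[X_\alpha,X_\beta]$ is a unit multiple of $X_{\alpha+\beta}$.

**(1.3)** Fix a dominant cocharacter $\mu$ of $T_{\mathcal O}$. Write ${}^\mu x=p^\mu xp^{-\mu}$ and $\Phi_\mu=\{\alpha:\langle\alpha,\mu\rangle>0\}$. Let $P$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\mu\rangle\ge0$, and let $U^-$ be the unipotent radical of its opposite. Put
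$$K=G(\mathcal O),\qquad G_n=G(\mathcal O_n),\qquad E=\{e\in K:{}^\mu e\in K\}.$$

An element $e\in E$ reduces into $P(k)$, so it lies in the open cell $PU^-$. Hence it is uniquely of the form $y\cdot p^{-\mu}up^\mu$ with $y\in P(\mathcal O)$ and $u\in U^-(\mathcal O)$. Thus $E=\mathcal E(\mathcal O)$ for the smooth scheme $\mathcal E=P\times U^-$, and $e\mapsto(e,{}^\mu e)$ is an immersion $\mathcal E\to G\times G$.

It follows that $E_n=\mathcal E(\mathcal O_n)$ is a subgroup of $G_n\times G_n$ of dimension $\dim G_n$. It acts on $G_n$ by
$$e\cdot g=e\,g\,\sigma({}^\mu e)^{-1}.$$

**(1.4) Definition:** A *$G$-zip of level $n$ and type $\mu$* is an element $g\in G_n$. Isomorphisms are given by the action of $E_n$. We write $\operatorname{Aut}_n(g)$ for the stabilizer of $g$, and $\gamma_n(g)$ for its dimension.

These are the truncated $G$-displays over $k$ of [7] and [16]. For $G=\mathrm{GL}_h$, the rule $F=gp^\mu\sigma$ identifies their isomorphism classes with those of the $F$-zips of level $n$ in the introduction.

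For $n=1$ we use the following result from [9, (3.25), (4.6)] and [11, Thm. 7.5]: *the group $E_1$ has finitely many orbits on $G(k)$, and each orbit meets the normalizer of $T$.*

**(1.5)** Let $g\in G_n$, and let $Z$ be its fibre in $G_{n+r}$. The inverse image of $\operatorname{Aut}_n(g)$ in $E_{n+r}$ acts on $Z$, and its orbits are the isomorphism classes of lifts of $g$. This group has dimension $\dim Z+\gamma_n(g)$. So the orbit of $\tilde g\in Z$ has codimension $\gamma_{n+r}(\tilde g)-\gamma_n(g)$ in $Z$.

Let $Z_s$ be the union of the orbits of codimension $s$. The *number of parameters* of the lifts is
$$m_{n,r}(g)=\max_{Z_s\ne\emptyset}\bigl(s-\operatorname{codim}(Z_s,Z)\bigr).$$
This is the largest dimension of a family of orbits. It vanishes exactly when there are finitely many orbits. We allow $n=0$, with $G_0=E_0=1$, and put $m_r(\mu)=m_{0,r}(1)$.

**(1.6) Lemma:** *(i) Suppose that $m_{n,1}(g)\le c$ for all $n\ge1$ and all $g\in G_n$. Then $m_{n,r}(g)\le rc$ and $m_n(\mu)\le(n-1)c$ for all $n,r\ge1$.*

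*(ii) We have $m_{n+r}(\mu)\ge m_{n,r}(g)$.*

*Proof:* (i) Let $n\ge0$ and $r\ge1$. In the fibre of $G_{n+r+1}$ over $g$, consider the locus where $\gamma_{n+r}-\gamma_n=s$ and $\gamma_{n+r+1}-\gamma_{n+r}=s'$. Projecting to $G_{n+r}$ shows that its codimension is at least $(s-m_{n,r}(g))+(s'-c)$. Hence $m_{n,r+1}(g)\le m_{n,r}(g)+c$. Now use induction and $m_1(\mu)=0$.

(ii) The set $E_{n+r}\cdot Z_s$ is fibred over the orbit of $g$ with fibre $Z_s$. Its codimension is therefore $\gamma_n(g)+\operatorname{codim}(Z_s,Z)$, while its orbits have codimension $\gamma_n(g)+s$. ∎

## 2. Sum-free sets of roots

**(2.1)** A subset $\Gamma$ of a positive system is *sum-free* if $\alpha+\beta\notin\Gamma$ for all $\alpha,\beta\in\Gamma$. Equivalently, no three elements of $\Gamma\cup-\Gamma$ add up to zero. In type $A_{h-1}$ these sets are the triangle-free graphs on $h$ vertices.

Let $q(\Phi)=q(G)$ be the number of positive roots of odd height. It equals $\sum\lceil e_i/2\rceil$, where the $e_i$ are the exponents. For irreducible $\Phi$ its values are as follows.

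| $\Phi$ | $A_\ell$ | $B_\ell$ | $C_\ell$ | $D_\ell$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $q$ | $\lfloor(\ell+1)^2/4\rfloor$ | $\binom{\ell+1}2$ | $\binom{\ell+1}2$ | $\lfloor\ell^2/2\rfloor$ | 20 | 35 | 64 | 14 | 4 |
| $j$ | $\lceil\ell/2\rceil$ | $\lceil\ell/2\rceil$ | $\ell$ | $\lfloor\ell/2\rfloor$ | 2 | 2 | 1 | 1 | 2 |

The last row gives a simple root $\alpha_j$, numbered as in [3], that has coefficient $1$ in exactly $q(\Phi)$ roots. In the four classical types, the number of such roots is respectively $j(\ell+1-j)$, $j(2\ell+1-2j)$, $\binom{\ell+1}2$ and $2j(\ell-j)$. For the exceptional types it is read from the tables of [3].

**(2.2) Theorem:** *A sum-free set $\Gamma\subset\Phi^+$ has at most $q(\Phi)$ elements.*

*Proof:* We may assume that $\Phi$ is irreducible. Type $A$ is Mantel's theorem. In type $G_2$, the long positive roots form a triple $\alpha,\beta,\alpha+\beta$, and so do the short ones. Hence $|\Gamma|\le4$.

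Let $\Phi$ be of type $D$ or $E$, with rank $\ell$ and Coxeter number $c$, normalized by $(\alpha,\alpha)=2$. A positive root is non-orthogonal to $2c-4$ other positive roots, so it lies in $c-2$ subsystems of type $A_2$. Each such subsystem contains at most two elements of $\Gamma$. The Gram matrix of $\Gamma$ has trace $2|\Gamma|$ and rank at most $\ell$. Applying Cauchy–Schwarz to its eigenvalues gives
$$\frac{4|\Gamma|^2}{\ell}\le\sum_{\alpha,\beta\in\Gamma}(\alpha,\beta)^2\le|\Gamma|\,\bigl(4+(c-2)\bigr).$$
So $|\Gamma|\le\ell(c+2)/4$. This settles $D_\ell$, $E_7$ and $E_8$, and gives $|\Gamma|\le21$ for $E_6$.

Suppose that $|\Gamma|=21$ in type $E_6$. Then equality holds throughout, so every subsystem of type $A_2$ contains zero or two elements of $\Gamma$. By induction on the height, the indicator function of $\Gamma$ extends to a nonzero homomorphism from the root lattice to $\mathbb Z/2$. The roots in the kernel of such a homomorphism form a system of type $D_5$ or $A_1\times A_5$. This gives $|\Gamma|=16$ or $20$, a contradiction.

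Finally, $B_\ell$, $C_\ell$ and $F_4$ arise by folding $\tilde\Phi=D_{\ell+1}$, $A_{2\ell-1}$ and $E_6$. There is a linear map $\tilde\Phi\to\Phi$ under which a long root has one preimage and a short root has two. The preimage of $\Gamma$ is sum-free, and so is the set of long roots in $\Gamma$. Adding the two bounds gives
$$2|\Gamma|\le q(\tilde\Phi)+q(\Phi_{\rm long}).$$
The long roots form systems of type $D_\ell$, $A_1^\ell$ and $D_4$. The right side is therefore $\ell^2+\ell$, $\ell^2+\ell$ and $28$, respectively. ∎

**(2.3)** Let $q(\mu)$ be the largest size of a sum-free subset of $\Phi_\mu$. By (2.2) we have $q(\mu)\le q(G)$.

## 3. Linearization of the automorphism groups

**(3.1)** For $g\in K$ and $x\in M_h(\mathcal O[1/p])$ put
$$\varphi_g(x)=g\,\sigma({}^\mu x)\,g^{-1}.$$
This is a $\sigma$-linear ring automorphism, and $\operatorname{tr}\varphi_g(x)=\sigma(\operatorname{tr}x)$. Let $\mathfrak e=\{x\in\mathfrak g:{}^\mu x\in\mathfrak g\}=\mathfrak g\cap\varphi_g^{-1}\mathfrak g$, and put
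$$H_n(g)=\ker\bigl(1-\varphi_g:\mathfrak e/p^n\mathfrak e\to\mathfrak g/p^n\mathfrak g\bigr).$$
This algebraic group depends only on $g$ modulo $p^n$. As in [5], there is an exact sequence
$$0\to H_r(g)\xrightarrow{\ p^n\ }H_{n+r}(g)\to H_n(g).\tag{3.1.1}$$

Following [1], define $\lambda:G\to\mathfrak g$ by letting $\lambda(y)$ be the orthogonal projection of $y-1$ to $\mathfrak g$. The morphism $\lambda$ commutes with conjugation and with $\sigma$. Its differential at $1$ is the identity, so it is étale near $1$.

**(3.2) Lemma:** *The map $\lambda$ sends $\operatorname{Aut}_n(g)$ into $H_n(g)$, and $\dim H_n(g)=\gamma_n(g)$.*

*Proof:* We have ${}^\mu\lambda(e)=\lambda({}^\mu e)$, so $\lambda(E)\subset\mathfrak e$. Coordinates on $\mathfrak e$ are given by the $\operatorname{Lie}P$-component of $x$ and the $\operatorname{Lie}U^-$-component of ${}^\mu x$. Hence $\lambda$ defines a morphism of $\mathcal O$-schemes $\mathcal E\to\mathfrak e$ whose differential at $1$ is the identity. The induced map $E_n\to\mathfrak e/p^n\mathfrak e$ is thus étale near $1$.

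The inverse image of $H_n(g)$ is defined by $\lambda(e)=\lambda(\varphi_g(e))$ in $\mathfrak g/p^n\mathfrak g$. The group $\operatorname{Aut}_n(g)$ is defined by $e=\varphi_g(e)$ in $G_n$. The diagonal of an étale map is open, so these two sets agree near $1$. Since $H_n(g)$ and $\operatorname{Aut}_n(g)$ are groups, their dimensions can be computed at the identity. ∎

**(3.3)** Suppose that $\bar g$ normalizes $T$ and represents $w\in W$. Let $\psi=w\sigma$, acting on $X^*(T)$. A *string* is a sequence of roots $\alpha,\psi\alpha,\dots,\psi^j\alpha$, with $j\ge0$, such that
$$\langle\psi^{-1}\alpha,\mu\rangle<0,\qquad\langle\psi^i\alpha,\mu\rangle=0\ \ (0\le i<j),\qquad\langle\psi^j\alpha,\mu\rangle>0.$$
Distinct strings are disjoint, and the first root of a string lies in $-\psi(\Phi_\mu)$.

For small $\varepsilon>0$, the linear form $\chi\mapsto\sum_{i\ge0}\varepsilon^i\langle\psi^i\chi,\mu\rangle$ is positive and strictly increasing along each string. Let $\omega$ be a small perturbation of it that keeps these properties and is injective on $\Phi\cup\{0\}$.

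Let $\mathrm{Fil}^a\subset M_h(k)$ be the sum of the weight spaces of $T$, acting by conjugation, on which $\omega\ge a$. Then $\mathrm{Fil}^a\mathrm{Fil}^b\subset\mathrm{Fil}^{a+b}$, and the trace vanishes on $\mathrm{Fil}^{>0}$. Let $U\subset1+\mathrm{Fil}^{>0}$ be the maximal unipotent subgroup of $G_k$ whose roots satisfy $\omega>0$, and let $\mathfrak u$ be its Lie algebra.

**(3.4) Lemma:** *In this situation $x\mapsto\bar x$ embeds $H_1(g)$ in $\mathfrak g_k$, and the following hold.*

*(i) The group $H_1(g)^\circ$ is a product of copies of $\mathbb G_a$, one for each string. The nonzero elements of a factor have exactly that string as their support. In particular $H_1(g)^\circ\subset\mathfrak u$.*

*(ii) The map $e\mapsto\bar e$ sends $\operatorname{Aut}_1(g)^\circ$ into $U$.*

*Proof:* An element of $\mathfrak e/p\mathfrak e$ is a pair $(\bar x,\overline{{}^\mu x})$ of elements of the two opposite parabolic subalgebras with the same Levi component. On $H_1(g)$ the first entry determines the second. So $H_1(g)$ is the set of $x\in\mathfrak g_k$ whose toral component is fixed by $w\sigma$ and which satisfy, for every root $\alpha$,
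$$x_\alpha=0\ \text{ if }\langle\alpha,\mu\rangle<0,\qquad x_{\psi\alpha}=c_\alpha x_\alpha^p\ \text{ if }\langle\alpha,\mu\rangle=0,\qquad x_{\psi\alpha}=0\ \text{ if }\langle\alpha,\mu\rangle>0.$$
Here the $c_\alpha$ are nonzero constants.

Cut each cycle of $\psi$ after every root with $\langle\alpha,\mu\rangle\ne0$. A segment that is a string contributes $\mathbb G_a$, and every other segment contributes zero. The uncut cycles and the toral component contribute finite groups. This proves (i).

We have $\lambda(U)\subset\mathfrak u$, and $\lambda$ is étale at $1$. Hence $\lambda^{-1}(\mathfrak u)$ agrees with $U$ near $1$. By (3.2) and (i), it contains the image of $\operatorname{Aut}_1(g)^\circ$, which is irreducible and passes through $1$. This gives (ii). ∎

## 4. Standard lifts

**(4.1)** Fix $n\ge1$ and $g\in K$. By (1.4) we may assume that $\bar g$ normalizes $T$, and we use the notation of (3.3). The lifts of $g\bmod p^n$ to $G_{n+1}$ are the elements
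$$g_\xi=(1+p^n\xi)\,g,\qquad\xi\in\mathfrak g_k.$$
We write $\varphi_\xi$ for the map (3.1) attached to a representative of $g_\xi$ in $K$.

Let $A$ be the identity component of the inverse image of $\operatorname{Aut}_n(g)$ in $E_{n+1}$. An element $e\in A$ acts on $\xi\in\mathfrak g_k$ by an affine map with linear part $\operatorname{Ad}(\bar e)$. By (3.4), $\bar e$ lies in $U$.

**(4.2)** Let $\mathfrak s_\xi\subset H_1(g)^\circ\subset\mathfrak u$ be the image of $H_{n+1}(g_\xi)^\circ$. Define the set of *leading roots*
$$S_\xi=\bigl\{\alpha\in\Phi:\ x\mapsto x_\alpha\text{ maps }\mathfrak s_\xi\cap\mathrm{Fil}^{\omega(\alpha)}\text{ onto }k\bigr\}.$$
A closed subgroup of $\mathbb G_a$ is finite or everything, so $|S_\xi|=\dim\mathfrak s_\xi$. By (3.1.1) and (3.2), this equals $\gamma_{n+1}(g_\xi)-\gamma_n(g)$. Thus
$$\operatorname{codim}(A\cdot\xi,\mathfrak g_k)=|S_\xi|.\tag{4.2.1}$$

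By (3.4)(i), every leading root is the first root of a string, so $S_\xi\subset-\psi(\Phi_\mu)$. Moreover $\mathfrak s_{e\cdot\xi}=\operatorname{Ad}(\bar e)\mathfrak s_\xi$, and $U$ acts trivially on the graded pieces of the filtration. Hence $S_\xi$ is constant on $A$-orbits.

**(4.3) Lemma:** *Let $\alpha\in S_\xi$. There is a finite set $\Sigma\subset k$ with the following property. If $x,z\in M_h(\mathcal O)$ satisfy*
$$\varphi_\xi(x)=x-p^nz,\qquad\bar z\in\mathrm{Fil}^{-\omega(\alpha)},$$
*then $\operatorname{tr}(\bar zX_\alpha)\in\Sigma$.*

*Proof:* Let $C$ be the identity component of the group of all $y\in H_{n+1}(g_\xi)$ with $\bar y\in\mathrm{Fil}^{\omega(\alpha)}$. The function $f(y)=\bar y_\alpha$ maps $C$ onto $k$. Let $\Sigma$ be the set of $s\in k$ such that $sf=c-c^p$ for some regular function $c$ on $C$.

This set is finite. Indeed, distinct $s$ give distinct Artin–Schreier classes over $k(f)$, because $sf$ has a simple pole at infinity for $s\neq0$. Only finitely many classes become trivial in $k(C)$, since the separable algebraic closure of $k(f)$ in $k(C)$ is a finite extension.

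Now let $x$ and $z$ be as in the statement. Put $s=\operatorname{tr}(\bar zX_\alpha)$, and $t(y)=\operatorname{tr}(xy)\in\mathcal O_{n+1}$ for $y\in C$. Since $\varphi_\xi(y)\equiv y$ modulo $p^{n+1}$, we have
$$\sigma t(y)=\operatorname{tr}\bigl(\varphi_\xi(x)\varphi_\xi(y)\bigr)=t(y)-p^n\operatorname{tr}(\bar z\bar y)=t(y)-p^nsf(y).$$
The last equality holds because the components of $\bar y$ of higher weight contribute only to $\mathrm{Fil}^{>0}$.

Thus $t\bmod p^n$ takes values in $\mathbb Z/p^n$. It vanishes because $C$ is connected. So $t=p^nc$ for a regular function $c$ on $C$, and $c-c^p=sf$. ∎

For a set $S$ of roots we write $\mathfrak g_{-S}=\bigoplus_{\alpha\in S}kX_{-\alpha}$.

**(4.4) Proposition:** *An $A$-orbit with set of leading roots $S$ meets $\mathfrak g_{-S}$ in a finite nonempty set.*

*Proof:* Take a basis $Y_1,\dots,Y_d$ of $\mathfrak g_k$ consisting of the root vectors and a basis of the toral part, ordered by increasing $\omega$. In this basis the linear parts of the action are unitriangular.

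Let $\xi$ be any point of the orbit. Let $A_i\subset A$ be the subgroup that leaves the first $i$ coordinates of $\xi$ unchanged. The $i$-th coordinate of $e\cdot\xi-\xi$ defines a homomorphism $A_{i-1}\to\mathbb G_a$ with kernel $A_i$. Call its image $D_i$. By (4.2.1),
$$\sum_i\dim D_i=d-|S|.$$

Suppose that $Y_i=X_{-\alpha}$ with $\alpha\in S$. Let $e\in E$ represent an element of $A_{i-1}$, and put $\eta=e\cdot\xi-\xi\in\mathrm{Fil}^{-\omega(\alpha)}$. The equation $e\cdot g_\xi=g_{\xi+\eta}$ says that
$$\varphi_\xi(e)\equiv e-p^n\eta e\pmod{p^{n+1}}.$$
Since $\bar e\in1+\mathrm{Fil}^{>0}$, Lemma (4.3) applies with $\bar z=\eta\bar e$. It gives $\eta_{-\alpha}\operatorname{tr}(X_{-\alpha}X_\alpha)\in\Sigma$. Hence $D_i$ is finite.

By the dimension count, $D_i=k$ for each of the other $d-|S|$ indices. This holds at every point $\xi$ of the orbit. Proceeding in order, we can therefore make each coordinate outside $-S$ zero without changing the earlier coordinates. At a coordinate in $-S$, only finitely many values are compatible with the earlier ones. ∎

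For a set $S$ of leading roots put $S'=S\cap(S+S)$ and $\Gamma(S)=S\setminus S'$. The set $\Gamma(S)$ is sum-free.

**(4.5) Proposition:** *If $S_\xi=S_{\xi+\eta}=S$ and $\eta\in\mathfrak g_{-S'}$, then $\eta=0$.*

*Proof:* Suppose that $\eta\ne0$. Its nonzero coordinate of lowest weight is at a root $-\alpha-\beta$ with $\alpha,\beta\in S$.

Let $a\in k$ be arbitrary. Since $\beta\in S_{\xi+\eta}$, there is an $x\in\mathfrak e$ representing an element of $H_{n+1}(g_{\xi+\eta})$, with $\bar x\in\mathrm{Fil}^{\omega(\beta)}$ and $\bar x_\beta=a$. Then
$$\varphi_\xi(x)\equiv(1-p^n\eta)\,\varphi_{\xi+\eta}(x)\,(1+p^n\eta)\equiv x-p^n[\eta,x]\pmod{p^{n+1}},$$
and $[\eta,\bar x]\in\mathrm{Fil}^{-\omega(\alpha)}$. Since $\alpha\in S_\xi$, Lemma (4.3) shows that
$$\operatorname{tr}\bigl([\eta,\bar x]X_\alpha\bigr)=a\,\eta_{-\alpha-\beta}\operatorname{tr}\bigl(X_{-\alpha-\beta}[X_\beta,X_\alpha]\bigr)$$
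lies in a finite set independent of $a$. The coefficient of $a$ is nonzero by (1.2), which is a contradiction. ∎

The set $Z(S)=\{\xi:S_\xi=S\}$ is constructible by Chevalley's theorem. By (4.5), the coordinates $\xi_{-\alpha}$ with $\alpha\in\Gamma(S)$ map $Z(S)\cap\mathfrak g_{-S}$ bijectively onto a constructible set $V_S\subset k^{\Gamma(S)}$. We call $g_\xi$ the *standard lift* attached to the corresponding point of $V_S$.

**(4.6) Theorem:** *The standard lifts give a surjection with finite fibres*
$$\coprod_SV_S\longrightarrow\{\text{isomorphism classes of lifts of }g\bmod p^n\text{ to level }n+1\}.$$
*Moreover, $m_{n,1}(g)\le q(\mu)$.*

*Proof:* Each isomorphism class is a finite union of $A$-orbits, so the first assertion follows from (4.4).

By (4.5), the set $Z(S)$ injects into $\mathfrak g_k/\mathfrak g_{-S'}$. Its codimension is therefore at least $|S'|$, while its orbits have codimension $|S|$. Hence $m_{n,1}(g)\le\max_S|\Gamma(S)|$. Each $\Gamma(S)$ is a sum-free subset of $-\psi(\Phi_\mu)$, so it has at most $q(\mu)$ elements. ∎

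Together with (1.6) and (2.3), this gives the upper bound of Theorem 3.

**(4.7) Corollary:** *For all $n,r\ge1$ and all $g\in G_n$,*
$$m_{n,r}(g)\le r\,q(\mu)\le r\,q(G),\qquad m_n(\mu)\le(n-1)\,q(\mu).$$

## 5. Families of maximal dimension

Let $\Delta_0\subset\Delta$. Write $\deg\alpha$ for the sum of the coefficients of a root $\alpha$ at $\Delta_0$, and $\mathfrak g=\bigoplus_i\mathfrak g(i)$ for the resulting grading. Let $w_0$ be the longest element of $W$, and put $\Delta_0^*=-\sigma^{-1}w_0\Delta_0\subset\Delta$.

**(5.1) Proposition:** *Let $1\le r\le n$, and suppose that $\langle\alpha,\mu\rangle\ge n+r$ for all $\alpha\in\Delta_0\cup\Delta_0^*$. Then there is a $g\in G_n$ with*
$$m_{n,r}(g)\ge r\cdot\#\{\alpha:\deg\alpha=1\}.$$

*Proof:* Put $N=n+r$ and $\Psi=\{\alpha:\deg\alpha>0\}$. Let $w_1$ be the longest element of the Weyl group of $\Delta\setminus\Delta_0$. Let $g\in K$ normalize $T$ and represent $w=w_1w_0$. Write $\varphi=\varphi_g$ and $\psi=w\sigma$.

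Then $\Psi$ is the set of positive roots $\alpha$ with $\psi^{-1}\alpha<0$, and $-\psi^{-1}\Psi$ is the set of positive roots involving $\Delta_0^*$. Hence
$$\langle\alpha,\mu\rangle\ge N,\qquad\langle\psi^{-1}\alpha,\mu\rangle\le-N\qquad(\alpha\in\Psi).\tag{5.1.1}$$

We first compute the automorphism dimensions of $g$. A string is preceded by a negative root and ends with a positive one, so it meets $\Psi$. By (3.4) and (3.1.1), this gives $\gamma_j(g)\le j|\Psi|$ for all $j$. Conversely, let $z\in\mathfrak g({>}0)$. By (5.1.1), both $\varphi z$ and $\varphi^{-1}z$ lie in $p^N\mathfrak g$. So $\tilde z=z+\varphi^{-1}z$ lies in $\mathfrak e$ and satisfies
$$\tilde z\equiv z\equiv\varphi\tilde z\pmod{p^N\mathfrak g}.$$
It follows that $\gamma_j(g)=j|\Psi|$ for $j\le N$.

Next consider $1-\varphi:\mathfrak e/p^r\to\mathfrak g/p^r$. For $x\in\mathfrak e$, (5.1.1) shows that the components of $x$ and of $\varphi x$ in negative degrees are divisible by $p^N$. So the image lies in $\mathfrak g({\ge}0)/p^r$. The kernel has dimension $r|\Psi|$, so the image is a closed subgroup of the same dimension as the connected group $\mathfrak g({\ge}0)/p^r$. Hence the two are equal.

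Since $r\le n$, the lifts of $g\bmod p^n$ to $G_N$ are the elements $g_\xi=(1+p^n\xi)g$ with $\xi\in\mathfrak g/p^r$. Suppose that $\xi\in\mathfrak g({\ge}{-1})/p^r$. For $z\in\mathfrak g({>}0)$ we have $[\xi,z]\in\mathfrak g({\ge}0)/p^r$. So there is a $y\in\mathfrak e$ with $y-\varphi y\equiv[\xi,z]$ modulo $p^r$. Then
$$\varphi_{g_\xi}(\tilde z+p^ny)\equiv z+p^n[\xi,z]+p^n\varphi y\equiv\tilde z+p^ny\pmod{p^N}.$$

Thus the image of $H_N(g_\xi)$ in $H_n(g)$ has dimension $n|\Psi|$. The kernel is $H_r(g_\xi)=H_r(g)$, of dimension $r|\Psi|$. Therefore $\gamma_N(g_\xi)-\gamma_n(g)=r|\Psi|$ on a set of codimension $r\cdot\#\{\alpha:\deg\alpha\ge2\}$. The assertion follows from (1.5). ∎

**(5.2) Theorem:** *Let $\Delta_0$ consist of the simple roots $\alpha_j$ of (2.1), one for each irreducible component of $\Phi$. Suppose that $\langle\alpha,\mu\rangle\ge N$ for all $\alpha\in\Delta_0\cup\Delta_0^*$. If $1\le r\le n$ and $n+r\le N$, then*
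$$\max_{g\in G_n}m_{n,r}(g)=r\,q(G).$$
*For $1\le n\le N$ we have $\lfloor n/2\rfloor\,q(G)\le m_n(\mu)\le(n-1)\,q(G)$. In particular $m_2(\mu)=q(G)$ if $N\ge2$.*

*Proof:* For this $\Delta_0$ there are exactly $q(G)$ roots of degree one. Combine (5.1), (4.7) and (1.6)(ii). ∎

This completes the proof of Theorem 3.

**(5.3) Remark:** A formula for $m_{1,1}(g)$ for each individual $g$ appears to be much harder. Take $G=\mathrm{GL}_h$, $\Delta_0=\Delta$ and $n=r=1$ in the proof of (5.1). Then $\mathfrak s_\xi$ is the stabilizer of $\xi$ for the coadjoint action of the strictly upper triangular matrices. So $m_{1,1}(g)$ is the number of parameters of the coadjoint orbits of the unitriangular group. Determining this number is a problem that goes back to Higman [6].

## 6. Applications to $F$-zips and to cohomology

**(6.1)** Let $G=\mathrm{GL}_h$. Condition (T) holds for every $p$. The sets $\Gamma(S)$ are triangle-free graphs on $h$ vertices, so (4.6) is Theorem 1. We have $q(G)=\lfloor h^2/4\rfloor$, and the set $\Delta_0\cup\Delta_0^*$ of (5.2) consists of the simple roots numbered $\lfloor h/2\rfloor$ and $\lceil h/2\rceil$. Hence (4.7) and (5.2) give Theorem 2.

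**(6.2)** For $p>2$ the results also apply to the higher-level versions of the symplectic and orthogonal $F$-zips of [9, §5]. The optimal number of parameters per level is $\ell(\ell+1)/2$ for $\mathrm{Sp}_{2\ell}$, and $\lfloor h^2/8\rfloor$ for $\mathrm{SO}_h$.

**(6.3)** Let $X$ be smooth and proper over $k$, with torsion-free crystalline cohomology and degenerate Hodge–de Rham spectral sequence. By the theorem of Mazur and Ogus [2, §8], the type of the $F$-crystal $H^m_{\rm cris}(X/\mathcal O)$ is given by the Hodge numbers of $X$. Its truncation of level one is the $F$-zip $H^m_{\rm dR}(X/k)$ of [9], so the higher truncations refine that invariant. For symmetric Hodge types of even weight, the number of parameters can be computed once the level reaches the weight.

**(6.4) Proposition:** *Let $s\ge1$. Suppose that $0\le\mu_i\le2s$ and $\mu_i+\mu_{h+1-i}=2s$ for all $i$. Then for all $n\ge2s$,*
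$$m_n(\mu)=d,\qquad\text{where }d=\tfrac12\sum_{i<j}(\mu_i-\mu_j).$$

*Proof:* The number $m_n(\mu)$ does not depend on $k$, so we take $k$ uncountable. A family of $F$-crystals of type $\mu$ over a variety $Y$ gives a constructible subset of $Y\times G_n$ whose fibres over $Y$ are the corresponding orbits. Counting dimensions gives two criteria. If countably many families of dimension at most $d$ meet every orbit, then $m_n(\mu)\le d$. If some family of dimension $d$ meets each orbit in a countable set, then $m_n(\mu)\ge d$.

Only finitely many isocrystals contain a lattice of type $\mu$. By [19, Thm. 3.1], these lattices form a countable union of varieties of dimension at most $d$. This gives the upper bound.

For the lower bound put $\delta_i=\max(\mu_i-s,0)$, so that $\mu=s+\delta-w_0\delta$. Consider $F=p^s\sigma$ on $\mathcal O[1/p]^h$. The lattices $M=yp^\delta\mathcal O^h$ with $y\in K$ form an irreducible variety of dimension $\sum_{i<j}(\delta_i-\delta_j)=d$. The matrix of $F$ on $M$ is $p^sp^{-\delta}y^{-1}\sigma(y)p^\delta$. Its type is at most $\mu$ in the dominance order, with equality if $y^{-1}\sigma(y)=w_0$. By Lang's theorem and semicontinuity, the type is $\mu$ on a dense open subset.

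We have $p^s\mathcal O^h\subset M\subset\mathcal O^h$, and hence
$$1+p^{2s}\operatorname{End}(M)\subset1+p^sM_h(\mathcal O)\subset\mathrm{GL}(M).$$
By Lang's theorem, an element $a$ of the middle group has the form $b\,\sigma(b)^{-1}$ with $b$ in the same group. Then $aF=bFb^{-1}$. So $(M,F)$ is determined by its truncation of level $2s$. Two of our lattices give isomorphic $F$-crystals only if they differ by an element of $\mathrm{GL}_h(\mathbb Q_p)$, and the orbits of this group on lattices are countable. ∎

For instance, the Hodge type $(a,b,a)$ of the second cohomology of a surface has $m_n(\mu)=a(a+b)$ for every $n\ge2$. When $b=1$ this equals $\lfloor h^2/4\rfloor$. So the bound of Theorem 2 at level two is also attained by types without gaps.
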